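\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tile}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title{Latin squares whose transversals share two sevenths of their entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every sufficiently large even $n$ there is a latin square of order $n$ which has a transversal, and in which at least $2n/7-27$ entries lie in every transversal. The best previous bound, due to Ghafari and Wanless, was $\lfloor n/6\rfloor$. In our squares at least $30n^2/49-O(n)$ entries lie in no transversal, which improves their bound of $19n^2/36-O(n)$.
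\end{abstract}

\maketitle

\section{Introduction}

A \emph{latin square} of order $n$ is an $n\times n$ array on $n$ symbols in which no symbol is repeated within a row or a column. We index rows, columns and symbols by $\Z_n$, and identify a latin square $L$ with its set of \emph{entries} $(r,c,s)$, where $s=L[r,c]$. A \emph{partial transversal} is a set of entries no two of which agree in any coordinate, and a \emph{transversal} is a partial transversal of size $n$. If $L$ has a transversal, then the entries common to all of its transversals are called \emph{pinned}. An entry that belongs to no transversal is \emph{transversal-free}, and $\tau(L)$ counts such entries.

We prove two results about squares whose transversals are heavily restricted.

\begin{theorem}\label{t:main}
For every sufficiently large even $n$, some latin square of order $n$ has at least $2n/7-27$ pinned entries.
\end{theorem}

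\begin{theorem}\label{t:free}
For every sufficiently large even $n$, some latin square $L$ of order $n$ has $n^2>\tau(L)\ge 30n^2/49-O(n)$.
\end{theorem}

Egan and Wanless \cite{EW} found a latin square with a pinned entry for each even order $n\ge10$. For the same orders, Ghafari and Wanless \cite{GW} obtained $\lfloor n/6\rfloor$ pinned entries and $19n^2/36-O(n)$ transversal-free entries, and asked whether more entries can be pinned. As far as we know these bounds have not been improved since; see \cite{GW2} for a recent account.

Our squares are constructed in Section~\ref{s:pin}. As in \cite{GW}, we alter some rows of the addition table of $\Z_n$ so that a congruence forces every transversal to use an extreme entry of each row. The pinned entries in \cite{GW} come from rows with only one extreme entry. Most of ours come from rows with several, where all but one are ruled out by entries that were pinned earlier. In this way a bounded number of entries sets off a cascade.

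To show that our squares have a transversal we use the next theorem, which is proved in Section~\ref{s:match}.

\begin{theorem}\label{t:match}
Fix $K$, and let $n$ be even and sufficiently large. Let $V_1,V_2,V_3\subseteq\Z_n$ each have size $m$, where $|m-5n/7|\le K$. Suppose that
\begin{itemize}
\item[(i)] each $V_i$ has at most $m/2+K$ elements of each parity;
\item[(ii)] for each divisor $k\ge3$ of $n$, any $k+1$ of the $3k$ classes $\{v\in V_i: v\equiv j \bmod k\}$ have total size at most $1.06n$;
\item[(iii)] $\sum_{i=1}^3\sum_{v\in V_i}v=0$ in $\Z_n$.
\end{itemize}
Then there are $m$ triples in $V_1\times V_2\times V_3$, each with sum $0$, that use every element of every $V_i$ exactly once.
\end{theorem}

The closest earlier result is due to M\"uyesser and Pokrovskiy \cite{MP}. They obtained this conclusion, in all finite groups, for sets that are very close to random sets or to the whole group. Our sets are of neither kind.

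\section{A cascade of pinned entries}\label{s:pin}

In this section we deduce Theorems~\ref{t:main} and~\ref{t:free} from Theorem~\ref{t:match}. Throughout, $n$ is even and sufficiently large. For an entry $(r,c,s)$, let $\Delta(r,c,s)$ be the integer in $(-n/2,n/2]$ congruent to $s-r-c$ modulo $n$. Since the elements of $\Z_n$ sum to $n/2$, we have the even case of the $\Delta$-Lemma of \cite{Ev,WW}.

\begin{lemma}\label{l:Delta}
The $\Delta$-values of the entries of a transversal sum to $n/2$ modulo $n$.
\end{lemma}

An entry is \emph{extreme} if no entry in its row has a larger $\Delta$-value.

A \emph{pattern} of height $d$ is an array $P$, with rows indexed by $0,\dots,d-1$ and columns by $\Z_n$, such that each column is a permutation of $0,\dots,d-1$ and each map $c\mapsto c+P[i,c]$ permutes $\Z_n$. To \emph{install} $P$ at $x$ is to replace rows $x,\dots,x+d-1$ of the addition table of $\Z_n$ by
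\[
L[x+i,c]=x+c+P[i,c].
\]
We call these rows a \emph{band}, and refer to row $x+i$ as row $i$ of the band. Its $\Delta$-values are the numbers $P[i,c]-i$. Installing a pattern does not change the set of symbols in any column, so any collection of disjoint bands gives a latin square.

Our patterns are made from the following tiles:
\begin{gather*}
\mathsf A=\tile{4&0&0&0\\1&1&1&1\\2&2&2&2\\3&3&3&3\\0&4&4&4},\quad
\mathsf B=\tile{1&3&0&0\\2&0&1&1\\3&1&2&2\\4&2&3&3\\0&4&4&4},\quad
\mathsf C=\tile{1&4&0&0&0\\2&0&1&1&1\\3&1&2&2&2\\4&2&3&3&3\\0&3&4&4&4},\quad
\mathsf D=\tile{1&4&0&0&0&3&0&0\\2&0&1&1&2&0&1&1\\3&1&2&2&3&1&2&2\\4&2&3&3&4&2&3&3\\0&3&4&4&1&4&4&4},\\[1ex]
\mathsf E=\tile{2&0\\1&1\\0&2},\quad
\mathsf F=\tile{1&1\\2&0\\0&2},\quad
\mathsf G=\tile{3&0&0\\1&1&1\\2&2&2\\0&3&3},\quad
\mathsf H=\tile{1&1&3&0&0\\3&0&0&1&1\\2&2&2&2&2\\0&3&1&3&3}.
\end{gather*}

\begin{lemma}\label{l:tiles}
Tiles of the same height $d$ and of total width $n$, placed side by side around $\Z_n$, form a pattern.
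\end{lemma}

\begin{proof}
The condition on columns is clear. Let $Q$ be a tile of width $w$ and let $i<d-1$. By inspection, the numbers $j+Q[i,j]$ for $0\le j<w$ are the $w$ consecutive integers starting at $\max(i,1)$. Hence $c\mapsto c+P[i,c]$ is a permutation for each $i<d-1$. The same follows for $i=d-1$, since each element of $\Z_n$ equals $c+P[i,c]$ for exactly $d$ pairs $(i,c)$.
\end{proof}

The bands of height $3$ below are taken from \cite{GW}, and the band of height $4$ is a variant of one used there. Different bands of height $5$, also based on $\mathsf A$, appear in \cite{GW2}.

We now construct our square $\LL_n$. Choose integers $h$ and $\beta$ with
\begin{equation}\label{e:budget}
n/2=14h+3\beta+5,\qquad 20\le\beta\le33.
\end{equation}
Let $\lambda=1$ if $\beta$ is odd and $\lambda=3$ if $\beta$ is even. Then $e=(6\beta-5-5\lambda)/4$ is a bounded positive integer. Put
\[
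p=h+e,\qquad q=h-e,\qquad f=12q+10,\qquad g=f+4p+5.
\]
Since $12q+16p+15+5\lambda=n$, the word
\begin{equation}\label{e:base}
\mathsf A^{3q}\,\mathsf C^2\,\mathsf A^{p}\,\mathsf C\,\mathsf A^{3p}\,\mathsf C^{\lambda},
\end{equation}
laid out from column $0$, is a pattern. Its three stretches of $\mathsf A$ begin at columns $0$, $f$ and $g$.

First we install $2h$ bands of height $5$, in three \emph{runs} with the following parameters.
\[
\begin{array}{c|c|c|c|c|c}
\text{run}&\ell&x&y&z=x+y&\text{word}\\ \hline
1&q&0&0&0&\mathsf{DB}\\
2&h&-f-4-8e&g&4q+1&\mathsf{BBB}\\
3&e&-f-4&g+12h&4p+12h+1&\mathsf{BBB}
\end{array}
\]
For $0\le t<\ell$, band $t$ of a run is installed at $x-8t$. Its pattern is obtained from \eqref{e:base} by replacing the copy of $\mathsf A^3$ that begins at column $y+12t$ by the word shown. The bands of runs $2$ and $3$ together are installed at $-f-4-8u$ for $0\le u<p$. Up to $O(1)$ at each end, run $1$ lies in rows $[20h,28h]$ and the other two runs lie in rows $[8h,16h]$. So the bands are disjoint.

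Let $S$ consist of the following $8h$ entries:
\begin{align}
&(x-8t+i,\ y+12t+12-4i,\ z+4t+13-3i)&&(0\le t<\ell,\ 1\le i\le3),\label{e:a}\\
&(-f-4-8u,\ f+4u,\ -4u)&&(0\le u<p),\label{e:b}\\
&(-8t,\ 12t+1,\ 4t+5)&&(0\le t<q),\label{e:c}
\end{align}
where \eqref{e:a} is taken for each run. Thus $S$ has one extreme entry from each of rows $0,1,2,3$ of each band.

Next we name $\beta$ \emph{seeds}. There are eight \emph{seed symbols}, namely $z+2$, $z+3$ and $z+6$ for each run, with the exception of $4q+3$. That symbol already occurs in \eqref{e:a} for run $1$. The \emph{seed columns} are the first two columns of each copy of $\mathsf C$ in \eqref{e:base}, of which there are at most $12$, together with enough of $f+5,f+9,f+13,\dots$ to make $\beta$ seeds in all.

The entries \eqref{e:a} and \eqref{e:b} use the first column of each copy of $\mathsf A$ in \eqref{e:base} exactly once. So the columns of $S$ and the seed columns are all distinct. Leaving aside the seeds and the entries \eqref{e:a} of run $3$, the symbols of $S$ and the seed symbols are the terms of the progressions
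\begin{equation}\label{e:symbols}
\begin{aligned}
&-4p+4,\ -4p+8,\ \dots,\ 4q+4h+4,&\qquad&5,\ 9,\ \dots,\ 4q+4h+1,\\
&2,\ 6,\ \dots,\ 4q+6,&&3,\ 7,\ \dots,\ 4q+4h+7,
\end{aligned}
\end{equation}
each occurring once. The symbols left aside are distinct and equal to $16h+O(1)$, so they avoid \eqref{e:symbols}. Therefore $S$ is a partial transversal that uses no seed. It uses $4h+O(1)$ rows, columns and symbols of each parity.

Second, we install at $h$ one pattern of height $4$, made from $\mathsf G$ and $\mathsf H$, with a copy of $\mathsf H$ beginning at column $f+1$. Rows $1$, $3$ and $0$ of this band have extreme entries in columns $f+1$, $f+2$ and $f+3$ respectively. Their symbols are distinct and equal to $13h+O(1)$. Adding them to $S$ gives a partial transversal $T_0$ that still uses no seed.

Third, for each seed in turn we install one band with pattern $\mathsf F\mathsf E^{n/2-1}$. If it is installed at $r$, with $\mathsf F$ beginning at column $c$, then its row $1$ has the unique extreme entry $(r+1,c,r+c+2)$, which we call its \emph{key}. There are at least $12h-O(1)$ values of $r$ for which the band is disjoint from all earlier bands. For each of them, one value of $c$ makes the key use the given seed. We require the other of the key's column and symbol to be neither a seed nor used by $T_0$. This excludes at most $8h+O(1)$ values of $r$, so a choice exists, and we add the key to $T_0$. This completes the definition of $\LL_n$.

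Finally, we add to $T_0$ an extreme entry from each of rows $0$ and $2$ of each band of height $3$. Such a row has at least $n/2-1$ extreme entries. Their columns all have the same parity, as do their symbols, so at most $8h+O(1)$ of them clash with $T_0$. Hence we can keep $T_0$ a partial transversal.

\begin{lemma}\label{l:pinned}
Every transversal of $\LL_n$ contains $S$ and the $\beta$ keys.
\end{lemma}

\begin{proof}
In bands of height $5$, $4$ and $3$, the row maxima of $\Delta$ sum to $7$, $5$ and $3$ respectively, and the row minima sum to $-7$, $-4$ and $-3$. Outside the bands $\Delta=0$. By \eqref{e:budget}, the sum of $\Delta$ over a transversal $T$ lies between $-n/2+1$ and $n/2$. Lemma~\ref{l:Delta} shows that it equals $n/2$, so every entry of $T$ is extreme. In particular $T$ contains the keys, and these use up all the seeds.

We next show that $T$ contains the entries \eqref{e:a}, taking the runs in order and using induction on $t$. The symbols $z+2$, $z+3$ and $z+6$ have already been used. Outside the seed columns, row $i\in\{1,2,3\}$ of band $t$ has three extreme entries. They lie in the columns $y+12t+4j$ for $j\in\{0,1,2\}$, and have symbols $z+4(t+j)+i+1$.
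\begin{itemize}
\item If $i=1$ and $j\le1$, then the symbol is $z+2$ or $z+6$, or else it is used in row $1$ of band $t+j-2$. So $T$ takes $j=2$ in row $1$.
\item If $i=2$ and $j=0$, then the symbol is $z+3$, or else it is used in row $2$ of band $t-1$. The column with $j=2$ is taken, so $T$ takes $j=1$ in row $2$.
\item Only $j=0$ is left for row $3$.
\end{itemize}
These are the entries \eqref{e:a}.

For \eqref{e:b} we use induction on $u$. The extreme entries of row $-f-4-8u$ lie in first columns of copies of $\mathsf A$ and in second columns of copies of $\mathsf C$. Of these, only the columns $f+4j$ with $u\le j<p$ are still available. The symbol in column $f+4j$ is $4(j-2u)$. Suppose that $j>u$, so that $-u<j-2u<p$. If the symbol is not positive, then it is used by an earlier entry of \eqref{e:b}. If it is positive, then by \eqref{e:symbols} it is a seed or is used by \eqref{e:a}. Hence $j=u$, as required.

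The first column of every copy of $\mathsf A$ has now been used. So in row $0$ of a band of run $1$, the only extreme entry still available is the one in the second column of $\mathsf D$. This gives \eqref{e:c}.
\end{proof}

\begin{lemma}\label{l:exists}
The partial transversal $T_0$ extends to a transversal of $\LL_n$.
\end{lemma}

\begin{proof}
Let $V_1$, $V_2$ and $-V_3$ be the sets of rows, columns and symbols not used by $T_0$. They have a common size $m=20h+O(1)=5n/7+O(1)$. The only rows in $V_1$ that differ from the addition table are the last rows of the bands of height $5$. The tiles show that these differ only in columns used by $T_0$. So $\LL_n[r,c]=r+c$ on $V_1\times V_2$, and it suffices to check the hypotheses of Theorem~\ref{t:match}.

We have already noted (i). The $\Delta$-values on $T_0$ sum to $14h+3\beta+5=n/2$, so the sum in (iii) is
\[
\frac n2+\frac n2-\frac n2-\sum_{(r,c,s)\in T_0}(r+c-s)=\frac n2+\frac n2=0.
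\]

For $k\ge17$, condition (ii) holds because $1+1/k<1.06$. Let $3\le k\le16$ divide $n$. If $X\subseteq\Z_n$ has $x_j$ elements congruent to $j$ modulo $k$, put
\[
\eta(X)=\frac12\sum_{j=0}^{k-1}\Big|x_j-\frac{|X|}{k}\Big|.
\]
Any $l$ residue classes contain at most $l|X|/k+\eta(X)$ elements of $X$. Also, $\eta$ is subadditive over disjoint unions, and is unchanged by complementing or negating $X$. So we may estimate $\eta$ on the sets used by $T_0$. We ignore $O(1)$ terms.
\begin{itemize}
\item The rows form eight progressions with difference $8$ and length $h$, whose first terms form two sets of four consecutive integers. So $\eta=0$ if $8\nmid k$, and $\eta\le4h$ otherwise.
\item By \eqref{e:symbols}, the symbols form progressions with difference $4$ and lengths $3h,2h,h,2h$, in the classes $0,1,2,3$ modulo $4$. So $\eta=0$ if $4\nmid k$, and $\eta=h$ otherwise.
\item The columns form progressions with lengths $3h,h,h,3h$, in the classes $0,1,2,3$ modulo $4$. The second has difference $12$ and the others have difference $4$. Provided $3\nmid k$, we have $\eta=0$ if $4\nmid k$, and $\eta=2h$ otherwise. If $3\mid k$, the second progression adds at most $h$ to these values.
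\end{itemize}
Hence any $k+1$ of the classes in (ii) have total size at most
\[
\big(20+20/k+\mathbf 1_{3\mid k}+3\cdot\mathbf 1_{4\mid k}+4\cdot\mathbf 1_{8\mid k}\big)h+O(1).
\]
The coefficient of $h$ is largest at $k=8$, where it is $29.5$. Since $1.06n>29.68h$, condition (ii) holds.
\end{proof}

By Lemmas~\ref{l:pinned} and~\ref{l:exists}, the number of pinned entries in $\LL_n$ is at least
\[
8h+\beta=\frac{2n-5\beta-20}{7}>\frac{2n}7-27.
\]
This proves Theorem~\ref{t:main}. Theorem~\ref{t:free} follows by taking $k=8h+\beta$ in the next lemma.

\begin{lemma}
If a latin square $L$ of order $n$ has at least $k$ pinned entries, then $\tau(L)\ge3k(n-k)$.
\end{lemma}

\begin{proof}
Mark the rows, columns and symbols of $k$ pinned entries, and suppose that $t$ entries have all three coordinates marked. Then $t\ge k$. By inclusion-exclusion, $3kn-3k^2+t$ entries have a marked coordinate. Apart from the $k$ chosen entries, all of these are transversal-free.
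\end{proof}

\section{Transversals in dense subarrays of the cyclic square}\label{s:match}

Here we prove Theorem~\ref{t:match}, whose hypotheses are assumed throughout. Regard $V_1,V_2,V_3$ as disjoint sets of vertices, and let $\HH$ be the hypergraph whose edges are the triples in $V_1\times V_2\times V_3$ with sum $0$. It is \emph{linear}, meaning that two edges share at most one vertex. We seek a perfect matching of $\HH$. A set of vertices is \emph{balanced} if it meets the three parts equally, and \emph{null} if it is balanced and has sum $0$. Edges are null, and by (iii) so is the whole vertex set.

We use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. As in \cite{MP}, the absorbing set is a network of small pieces, designed to absorb null sets. We need three known results. The first is Kneser's theorem \cite{Kn}, the second is part of a theorem of Grynkiewicz \cite{Gr}, and the third is due to Molloy and Reed \cite{MR}.

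\begin{theorem}\label{t:Kn}
If $A,B\subseteq\Z_n$ are nonempty and $H$ is the stabiliser of $A+B$, then $|A+B|\ge|A+H|+|B+H|-|H|$.
\end{theorem}

\begin{theorem}\label{t:Gr}
Let $t$ be a positive integer and let $A,B\subseteq\Z_n$ with $|A|,|B|\ge t$. Let $\rho(z)$ count the pairs in $A\times B$ with sum $z$. Then either $\sum_z\min(t,\rho(z))>t(|A|+|B|-2t)$, or there are $A'\subseteq A$ and $B'\subseteq B$ with $|A\setminus A'|+|B\setminus B'|<t$ and $A'+B'=\{z:\rho(z)\ge t\}$.
\end{theorem}

\begin{theorem}\label{t:MR}
The edges of a linear $3$-uniform hypergraph of maximum degree at most $D$ can be partitioned into $D+O(D^{2/3}\log^4D)$ matchings.
\end{theorem}

We begin by showing that large sets contain many edges.

\begin{lemma}\label{l:many}
Let $t$ be a positive integer. Suppose that the sets $V_i'\subseteq V_i$ have a common size $m'\ge0.71n$, and that each has at most $m'/2+t/3$ elements of each parity. Let $X_i\subseteq V_i'$, with $|X_i|\ge t$ for each $i$ and $\sum_i|X_i|\ge3m'/2+3t$. Then $X_1\cup X_2\cup X_3$ contains at least $t^2$ edges.
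\end{lemma}

\begin{proof}
Apply Theorem~\ref{t:Gr} to $X_1$ and $X_2$. The number of edges is $\sum_{z\in-X_3}\rho(z)$. In the first case of the theorem, this is at least
\[
t(|X_1|+|X_2|-2t)-t(n-|X_3|)\ge t^2.
\]
In the second case, let $X_1'$ and $X_2'$ be the subsets obtained, and put $N=X_1'+X_2'$ and $X_3'=X_3\setminus(-N)$. Suppose that there are fewer than $t^2$ edges. Then $|X_3\setminus X_3'|<t$, so the sets $X_i'$ are nonempty and
\begin{equation}\label{e:big}
|X_1'|+|X_2'|+|X_3'|>3m'/2+t.
\end{equation}
As $N$ avoids $-X_3'$, its stabiliser has index $k\ge2$. Let $X_i'$ meet $k_i$ residue classes modulo $k$. By Theorem~\ref{t:Kn}, $N$ is a union of at least $k_1+k_2-1$ residue classes, so $k_1+k_2+k_3\le k+1$. If $k=2$, then \eqref{e:big} contradicts the assumption on parities. If $k\ge3$, then it contradicts (ii), because $3m'/2>1.06n$.
\end{proof}

\begin{lemma}\label{l:near}
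If $Z$ is a balanced set of $o(n)$ vertices, then $\HH-Z$ has a matching that covers all but $O(n^{0.9})$ of its vertices.
\end{lemma}

\begin{proof}
We first equalise the parities. An edge has an even number of odd vertices, so it has one of four parity types. While each part retains more than $n/4$ vertices of each parity, the pigeonhole principle provides an edge of every type. Exactly two types have a given parity in a given part. Removing one edge of each of these types removes two vertices of that parity from that part, and one vertex of each parity from each other part. By (i), we may therefore remove $o(n)$ disjoint edges from $\HH-Z$ to leave parts $V_i'$, of size $m'=5n/7-o(n)$, in each of which the numbers of odd and even vertices differ by at most $1$. We now work in the hypergraph induced by these parts.

Let $t=\lceil n^{0.9}\rceil$ and $D=n^{0.7}$. Give each edge $E$ a weight $w_E\in[0,1/D]$, with total weight at most $1$ at each vertex, so as to maximise $\nu=\sum_Ew_E$. Clearly $\nu\le n$. By linear programming duality there are numbers $y_v\ge0$ with
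\begin{equation}\label{e:dual}
\nu=\sum_vy_v+\frac1D\sum_E\max\Big(0,\ 1-\sum_{v\in E}y_v\Big).
\end{equation}
List the values of $y$ on $V_i'$ as $y_i(1)\le\dots\le y_i(m')$. Suppose that $j_1,j_2,j_3\in[t,m']$ are integers with sum at least $3m'/2+3t$. By Lemma~\ref{l:many}, at least $t^2$ edges use only the first $j_i$ vertices of each $V_i'$. So \eqref{e:dual} gives
\begin{equation}\label{e:three}
y_1(j_1)+y_2(j_2)+y_3(j_3)\ge1-nD/t^2\ge1-n^{-0.1}.
\end{equation}
Put $c=\lceil m'/2\rceil+t$ and $r=m'-c$. The $2r+1$ integer triples
\[
(-a,\ r-a,\ 2a-r)\quad(0\le a\le r),\qquad(a,\ a-r-1,\ r+1-2a)\quad(1\le a\le r)
\]
each have sum $0$, and each coordinate takes every value in $[-r,r]$ once. Adding $c$ to all coordinates gives triples to which \eqref{e:three} applies. Summing over them yields
\[
\nu\ge\sum_vy_v\ge(2r+1)(1-n^{-0.1})=m'-O(n^{0.9}).
\]

Keep each edge $E$ independently with probability $Dw_E$. By Chernoff's bound, with high probability we keep at least $D\nu-n$ edges and every degree is at most $D+D^{2/3}$. Theorem~\ref{t:MR} splits these edges into at most $D(1+O(n^{-0.2}))$ matchings. The largest has $m'-O(n^{0.9})$ edges, and we add to it the edges removed at the start.
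\end{proof}

We turn to absorption. A set $W$ of vertices \emph{links} $X$ and $Y$ if it is disjoint from $X\cup Y$, and both $W\cup X$ and $W\cup Y$ have perfect matchings. In the next two lemmas $\varepsilon>0$ is a sufficiently small absolute constant, and Lemma~\ref{l:many} is used with $V_i'=V_i$ and $t=\lceil n/1000\rceil$.

\begin{lemma}\label{l:link}
Let $a,a'\in V_i$ and $b,b'\in V_j$, where $i\ne j$, $a\ne a'$ and $a+b=a'+b'$. If $|Z|\le\varepsilon n$, then some set of $13$ vertices outside $Z$ links $\{a,b\}$ and $\{a',b'\}$.
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$ and $j=2$. Put $\delta=a-a'=b'-b$, and let $P_l=\{v\in V_l:v+\delta\in V_l\}$ for $l=1,2$. Then $a'\in P_1$, $b\in P_2$ and $|P_l|\ge2m-n=3n/7-O(1)$. Form a bipartite graph $G$ by joining $u\in P_1$ to $v\in P_2$ whenever $-u-v-\delta\in V_3$. Every degree in $G$ is at least $3m-2n=n/7-O(1)$. Applying Lemma~\ref{l:many} to $Q_1$, $Q_2+\delta$ and $V_3$ shows the following.
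\begin{itemize}
\item[$(*)$] If $Q_1\subseteq P_1$ and $Q_2\subseteq P_2$ each have size at least $t$, and $|Q_1|+|Q_2|\ge0.37n$, then $G$ has at least $t^2$ edges between them.
\end{itemize}
Let $Q_1$ consist of the vertices of $P_1$ that have at least $t^2/n$ neighbours in common with $a'$. Fewer than $t^2$ edges join $P_1\setminus Q_1$ to the neighbourhood of $a'$. By $(*)$, we have $|P_1\setminus Q_1|\le0.37n-n/7+O(1)$, and hence $|Q_1|\ge0.2n$. Define $Q_2\subseteq P_2$ in the same way from $b$. Applying $(*)$ to $Q_1$ and $Q_2$, we find $\Omega(n^4)$ walks $a'=v_0,v_1,\dots,v_5=b$ in $G$.

Given such a walk, let $W$ consist of the vertices $v_l$ and $v_l+\delta$ for $1\le l\le4$, and the vertices $w_l=-v_l-v_{l+1}-\delta$ of $V_3$ for $0\le l\le4$. If two of these $13$ vertices coincide, or one of them is a given vertex, then one of $v_1,\dots,v_4$ is determined by the other three. So for all but $O(\varepsilon n^4)$ walks, the $13$ vertices are distinct and avoid $Z\cup\{a,a',b,b'\}$. Choose such a walk. For $0\le l\le4$, the edges $\{v_l+\delta,v_{l+1},w_l\}$ partition $W\cup\{a,b\}$, and the edges $\{v_l,v_{l+1}+\delta,w_l\}$ partition $W\cup\{a',b'\}$.
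\end{proof}

\begin{lemma}\label{l:one}
If $X$ is null and $|Z|+16|X|\le\varepsilon n$, then some set of at most $15|X|$ vertices outside $Z$ links $X$ and $\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. If $|X|\le3$ then $X$ is empty or an edge, and the empty set will do. Otherwise, choose disjoint pairs $X_1,X_2,X_3\subseteq X$ such that $X_i$ meets both $V_i$ and $V_{i+1}$, with subscripts modulo $3$. Let $\sigma_i$ be the sum of $X_i$. Each set $R_i=\{v\in V_i:\sigma_i-v\in V_{i+1}\}$ has size at least $3n/7-O(1)$. By Lemma~\ref{l:many}, there are $\Omega(n^2)$ edges $E=\{v_1,v_2,v_3\}$ with $v_i\in R_i$. For all but $O(\varepsilon n^2)$ of them, the pairs $Y_i=\{v_i,\sigma_i-v_i\}$ are disjoint from each other and from $X\cup Z$. Fix such an edge.

By Lemma~\ref{l:link}, there are disjoint sets $W_1,W_2,W_3$ of $13$ new vertices outside $Z$ such that $W_i$ links $X_i$ and $Y_i$. The set
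\[
X'=\Big(X\setminus\bigcup_iX_i\Big)\cup\Big(\bigcup_iY_i\setminus E\Big)
\]
is null and has size $|X|-3$. Add to $Z$ the $48$ vertices of $E\cup\bigcup_i(W_i\cup X_i)$. By induction, some set $W'$ of at most $15|X|-45$ vertices outside the enlarged $Z$ links $X'$ and $\emptyset$.

Let $W=W'\cup\bigcup_i(W_i\cup Y_i)$. Then $|W|\le15|X|$ and $W$ has a perfect matching. So does $W\cup X$, since it is the disjoint union of $E$, $W'\cup X'$ and the three sets $W_i\cup X_i$.
\end{proof}

We must be able to absorb any null subset of a fairly large set, and there are too many of these to treat one by one. We reduce their number by imitating binary addition.

\begin{lemma}\label{l:all}
Let $U$ be a set of $O(n^{0.99})$ vertices. There is a set $W$ of $O(n^{0.99}\log n)$ vertices, disjoint from $U$, such that $W\cup X$ has a perfect matching for every null $X\subseteq U$.
\end{lemma}

\begin{proof}
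By enlarging $U$, we may assume that $|U|$ is a power of $2$. Define the \emph{value} of a vertex set $Y$ to be
\[
\Big(|Y\cap V_1|,\ |Y\cap V_2|,\ |Y\cap V_3|,\ \sum_{v\in Y}v\Big)\in\big(\Z^3/\langle(1,1,1)\rangle\big)\times\Z_n.
\]
Values add over disjoint unions, and the null sets are those of value $0$. Let $\gamma_1,\dots,\gamma_4$ be the images in this group of the four unit vectors. A vertex $u\in V_i$ has value $\gamma_i+\bar u\gamma_4$, where $\bar u\in\{0,\dots,n-1\}$ represents $u$.

For $X\subseteq U$, put $N_i=|X\cap V_i|$ for $i\le3$, and $N_4=\sum_{u\in X}\bar u$. We describe a circuit that computes these four integers in binary. Each wire carries one bit from one gate to another. A wire with place value $2^j$ in the computation of $N_i$ has \emph{label} $2^j\gamma_i$. The \emph{state} of a gate is the list of bits on its wires. There are three kinds of gate.
\begin{itemize}
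\item Each $u\in U$ has an \emph{input gate}, which emits the contributions of $u$ to $N_1,\dots,N_4$. It uses one wire for each $i\le3$ and $\lceil\log_2n\rceil$ wires for $i=4$. It has two states, according to whether $u\in X$.
\item For each $i$, the $|U|$ contributions are added in pairs along a complete binary tree. Each addition is done digit by digit, using one \emph{adding gate} per digit. This gate receives at most three bits labelled $2^j\gamma_i$, and emits a digit labelled $2^j\gamma_i$ and a carry labelled $2^{j+1}\gamma_i$. It has at most eight states.
\item For each $j$, an \emph{output gate} receives the $j$th digits of $N_1$, $N_2$ and $N_3$. One more output gate receives all the digits of $N_4$. If $X$ is null, then $N_1=N_2=N_3$ and $N_4$ is a multiple of $n$ less than $n|U|$. So null sets give at most $|U|$ states at the last gate, and at most two at each of the other output gates.
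\end{itemize}

To each wire $\omega$, with label $\gamma$ say, assign vertex sets $Y_\omega^+$ and $Y_\omega^-$ of values $\gamma$ and $-\gamma$. We take them to meet all three parts, and to have size $3$ if $\gamma=2^j\gamma_4$ and size $O(2^j)$ if $\gamma=2^j\gamma_i$ with $i\le3$. The computation of $N_4$ has $O(|U|\log n)$ wires. For $i\le3$, the tree has $|U|/2^l$ additions at height $l$. Each involves place values at most $2^l$, and so needs $O(2^l)$ vertices. In total we need $O(|U|\log n)=o(n)$ vertices.

We can choose all these sets to be disjoint from each other and from $U$. Indeed, in each set all but two vertices, in different parts, may be chosen arbitrarily. The last two can be given any required sum, because each part has more than $n/2$ unused vertices. Let $Y$ be the union of the chosen sets.

Now run the circuit on a null set $X\subseteq U$. Give each $u\in X$ to its input gate. For each wire $\omega$ that carries $1$, give $Y_\omega^-$ to the gate it leaves and $Y_\omega^+$ to the gate it enters. The set that a gate is given depends only on its state, and is null. For input and adding gates this is because they preserve total value, and for output gates it is because $X$ is null. For each wire $\omega$ that carries $0$, the set $Y_\omega^+\cup Y_\omega^-$ is also null.

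Thus $X\cup Y$ is partitioned into members of a family $\FF$ of null sets that does not depend on $X$. The family has one member for each wire, and one for each state of each gate that arises from a null set. By our bounds on the numbers of states, $\sum_{F\in\FF}|F|=O(|U|\log n)$. By Lemma~\ref{l:one}, there are disjoint sets $W_F$ outside $U\cup Y$ such that $W_F$ links $F$ and $\emptyset$ for each $F\in\FF$. Let $W=Y\cup\bigcup_FW_F$. To match $W\cup X$, we match $W_F\cup F$ for each $F$ in the partition of $X\cup Y$, and match every other $W_F$ by itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:match}]
Every vertex of $\HH$ lies in at least $2m-n>0.42n$ edges, which are otherwise disjoint. Put each vertex into $U$ independently with probability $n^{-0.01}$. By Chernoff's bound there is an outcome in which $U$ has at most $n^{0.99}$ vertices in each part, and every vertex lies in at least $0.4n^{0.98}$ edges whose other two vertices are in $U$. Add vertices to $U$ to make it balanced, and take $W$ from Lemma~\ref{l:all}. The case $X=\emptyset$ of that lemma shows that $W$ is null.

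By Lemma~\ref{l:near}, some matching of $\HH-(U\cup W)$ leaves only $O(n^{0.9})$ vertices outside $U\cup W$ uncovered. Cover these greedily by disjoint edges whose other two vertices lie in $U$. The uncovered vertices now form a set $W\cup X$ with $X\subseteq U$. The whole vertex set, $W$ and the chosen edges are all null, so $X$ is null. Hence $W\cup X$ has a perfect matching, which completes a perfect matching of $\HH$.
\end{proof}

\section{Concluding remarks}

Let $\pi(n)$ be the largest number of pinned entries in a latin square of order $n$. As observed in \cite{GW}, a parity theorem of Balasubramanian \cite{Ba} implies that $\pi(n)\le n-3$ for even $n\ge4$. So for large even $n$,
\[
2n/7-27\le\pi(n)\le n-3.
\]
We have not been able to close this gap, and we do not claim that $2/7$ is best possible. The main open question is whether $\pi(n)=n-o(n)$ for even $n$.

A positive answer would seem to need a further idea. The $\Delta$-values in any row sum to $0$ modulo $n$, so their maximum and minimum cannot differ by exactly $1$. The argument of Lemma~\ref{l:pinned} needs these differences to total at most $n$. Hence $\Delta$ must be constant on at least half of the rows, and the argument places no direct restriction on those rows.

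Unlike the transversals in \cite{GW}, ours are not explicit, and we obtain them only for large $n$. An explicit extension of $T_0$ would give Theorem~\ref{t:main} for moderate orders as well. Finally, our method does not apply to odd orders, and we know of no latin square of odd order greater than $7$ with a pinned entry.

\end{document}
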